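\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\K}{\mathcal K}
\newcommand{\Err}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Step}[2]{\medskip\noindent\textbf{Step #1}. \textit{#2}\ }

\title[An optimal Liouville theorem on $\R^{n-k}\times\R^n$]{An \textit{optimal} Liouville theorem for the Hardy--Littlewood--Sobolev system on $\R^{n-k}\times\R^n$ and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n>k\geq1$, $\lambda,\theta,\kappa>0$ and $\beta\in\R$, we prove that the system
\[
u(x)=\int_{\R^n}\frac{v^\kappa(y)\,dy}{|x-y|^\lambda|y''|^\beta},\qquad
v(y)=\int_{\R^{n-k}}\frac{u^\theta(x)\,dx}{|x-y|^\lambda|y''|^\beta}
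\]
has a positive solution with $u\in L^{\theta+1}_\loc$ if and only if
\[
\beta<\frac k{\kappa+1}+\min\{0,n-k-\lambda\}\quad\text{and}\quad
\frac{n-k}{\theta+1}+\frac n{\kappa+1}\leq\lambda+\beta .
\]
This is the analogue of the Lane--Emden conjecture for the weighted Hardy--Littlewood--Sobolev inequality of Ng\^o, Nguyen and Nguyen. Nothing is assumed at infinity. Nonexistence comes with a universal local estimate. We also find the exact range in which solutions must be smooth, prove radial symmetry of critical solutions of finite energy, and answer a question of Hang, Wang and Yan on the sharp constant for harmonic extension in a ball.
\end{abstract}

\maketitle

\section{Introduction}

Optimal pairs for the classical Hardy--Littlewood--Sobolev (HLS) inequality, whose existence is due to Lieb \cite{Lieb}, solve
\begin{equation}\label{eq-classical}
u=|x|^{-\lambda}*v^\kappa,\qquad v=|x|^{-\lambda}*u^\theta\quad\text{in }\R^n,
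\end{equation}
with exponents on the hyperbola $\frac n{\theta+1}+\frac n{\kappa+1}=\lambda$. The system makes sense for all exponents, and a basic problem is to decide when it has positive solutions. For $\lambda=n-2$, the Lane--Emden conjecture predicts that there are none when $\frac n{\theta+1}+\frac n{\kappa+1}>\lambda$. This was shown for radial solutions by Mitidieri \cite{Mi}, for $n=3$ in \cite{PQS}, and for $n=4$ by Souplet \cite{So}. A proof in all dimensions was announced by OpenAI \cite{OAI} in September 2026. Its method has since been carried over to other values of $\lambda$ in \cite{MW,Le}. For the critical case see \cite{CLO,GHPY,Lu}.

In this work, the two unknowns live in different dimensions. Let $1\leq k<n$ and write $y=(y',y'')\in\R^{n-k}\times\R^k$. Ng\^o, Nguyen and Nguyen \cite[Theorem 1.1]{NNN} proved that
\begin{equation}\label{eq-HLS}
\Big|\iint_{\R^n\times\R^{n-k}}\frac{f(x)g(y)}{|x-y|^\lambda|y''|^\beta}\,dx\,dy\Big|
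\lesssim\|f\|_{L^{1+1/\theta}(\R^{n-k})}\|g\|_{L^{1+1/\kappa}(\R^n)}
\end{equation}
whenever $\lambda,\theta,\kappa>0$,
\begin{equation}\label{eq-beta}
\beta<\frac k{\kappa+1}+\min\{0,n-k-\lambda\},
\end{equation}
and the number
\[
\delta=\frac{n-k}{\theta+1}+\frac n{\kappa+1}-\lambda-\beta
\]
vanishes. For $k=1$ this contains the half space inequalities of Hang, Wang and Yan \cite{HWY1}, Dou and Zhu \cite{DZ}, and Gluck \cite{Gl}. Optimal pairs exist and lead to the system
\begin{equation}\label{eq-system}
u(x)=\int_{\R^n}\frac{v^\kappa(y)\,dy}{|x-y|^\lambda|y''|^\beta},\qquad
v(y)=\int_{\R^{n-k}}\frac{u^\theta(x)\,dx}{|x-y|^\lambda|y''|^\beta}.
\end{equation}
The paper \cite{NNN} ends by asking for a regularity theory and a classification of its solutions.

By a \textit{positive solution} we mean a pair with values in $(0,+\infty]$ which satisfies \eqref{eq-system} for all $x$ and all $y$ with $y''\neq0$, and which has $u\in L^{\theta+1}_\loc(\R^{n-k})$. Our main result determines all parameters for which there is one.

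\begin{theorem}[optimal Liouville theorem]\label{thm-main}
Let $1\leq k<n$, $\lambda,\theta,\kappa>0$ and $\beta\in\R$. The system \eqref{eq-system} has a positive solution if and only if \eqref{eq-beta} holds and $\delta\leq0$. In that case it has one for which $u$ is bounded, continuous and radially decreasing.
\end{theorem}

Some comments are in order.
\begin{itemize}
\item We assume no symmetry, boundedness, decay or global integrability. There is no upper bound for $\lambda$, and one of the exponents may be less than $1$.
\item The method of moving spheres needs \textit{each} exponent to be at most its conformal value, and Pohozaev identities need information at infinity. To our knowledge, nonexistence in the full range $\delta>0$ is new even for the Poisson kernel and for the kernel of \cite{DZ}.
\item For $\delta=0$, the optimal pairs of \cite{NNN} already give solutions. Our construction treats all $\delta\leq0$ together.
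\end{itemize}

The nonexistence part is local in nature. Let $\Omega\subset\R^{n-k}$ be open and nonempty, and let $f\geq0$ be measurable and nontrivial. Define $v$ by the second equation of \eqref{eq-system} with $f$ in place of $u^\theta$, and define $u$ by the first. We call this a \textit{solution in $\Omega$} if $f=u^\theta$ in $\Omega$ and $u\in L^{\theta+1}_\loc(\Omega)$. Thus $f$ is arbitrary outside $\Omega$. For $\theta\kappa>1$ put
\[
s=\frac{k+(\kappa+1)(n-k-\lambda-\beta)}{\theta\kappa-1}.
\]

\begin{theorem}[regularity and universal estimate]\label{thm-local}
Assume \eqref{eq-beta} and $\theta\kappa>1$.
\begin{enumerate}
\item If $\delta\geq0$, every solution in $\Omega$ has $u\in C^\infty(\Omega)$.
\item If $\delta>0$, it also satisfies $u(x)\lesssim\operatorname{dist}(x,\partial\Omega)^{-s}$ in $\Omega$.
\item If $\delta<0$, then $u=c|x|^{-s}$ gives an unbounded positive solution for some $c>0$.
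\end{enumerate}
\end{theorem}

This answers the regularity question of \cite{NNN}. For the Poisson kernel with $\delta=0$, part (1) is in \cite{HWY1}. In Section \ref{sec-discussion} we prove that critical solutions of finite energy are radial, and we answer a question from \cite{HWY2} about the ball. We do not obtain a full classification when $\delta=0$; subsection \ref{subsec-open} says what is missing.

The idea of combining a localized virial identity with a comparison of intervals inside level sets is due to \cite{OAI}. The sign in Lemma \ref{lem-pair} below is also the one behind Brock's continuous Steiner symmetrization \cite{Br}. Two things differ for \eqref{eq-system}. The two unknowns share only $n-k$ directions, and the potential $|y''|^\beta v$ blows up along $\R^{n-k}$ when $\lambda\geq n-k$. We therefore compare only intervals parallel to $\R^{n-k}$, average over their direction, and cut the levels at a threshold depending on $|y''|$. The other $k$ directions are recovered by one integration by parts.

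Section \ref{sec-nonexistence} proves nonexistence and the first two parts of Theorem \ref{thm-local}. Section \ref{sec-existence} constructs solutions. A H\"older estimate is deferred to the appendix.

Throughout, $m=n-k$, and $B_R(x)$ is a ball in $\R^m$, with $B_R=B_R(0)$. Constants in $\lesssim$ depend only on $n,k,\lambda,\beta,\theta,\kappa$ unless we say otherwise.

\section{Nonexistence and the universal estimate}\label{sec-nonexistence}

\subsection{Necessity of the condition \eqref{eq-beta} and first bounds}

From now on $y$ stands for $y'$, while $h=|y''|$ and $z=(y,h)$. Set
\begin{gather*}
a=k-\beta(\kappa+1),\qquad \sigma=a+(m-\lambda)(\kappa+1),\\
\rho=\rho(x,z)=(|x-y|^2+h^2)^{1/2},\qquad d\nu=|\mathbb S^{k-1}|\,h^{a-1}\,dy\,dh .
\end{gather*}
With $w=h^\beta v$, the equations become
\[
w=\K f:=\int\rho^{-\lambda}f\,dx,\qquad u=\K^*w^\kappa:=\int\rho^{-\lambda}w^\kappa\,d\nu .
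\]
Direct calculation gives
\begin{equation}\label{eq-delta}
\delta=\frac m{\theta+1}+\frac{m+a}{\kappa+1}-\lambda
=\frac{\sigma(\theta+1)-m(\theta\kappa-1)}{(\theta+1)(\kappa+1)} .
\end{equation}
If $\theta\kappa>1$, then $s=\sigma/(\theta\kappa-1)$, and $\delta$ has the sign of $s(\theta+1)-m$. In that case the dilation $u\mapsto L^su(L\,\cdot)$ maps solutions in $\Omega$ to solutions in $\Omega/L$.

For $0<h\leq1$ let $\omega(h)=\int_{B_1}(|x|^2+h^2)^{-\lambda/2}dx$. It is comparable to $1$, $\log(2/h)$ or $h^{m-\lambda}$ according as $\lambda<m$, $\lambda=m$ or $\lambda>m$. Condition \eqref{eq-beta} says that $a>0$ and $\sigma>0$. It is therefore equivalent to
\begin{equation}\label{eq-omega}
\int_0^1\omega(h)^{\kappa+1}h^{a-1-\gamma}\,dh<+\infty
\end{equation}
for $\gamma=0$, and it implies \eqref{eq-omega} for small $\gamma>0$.

\begin{lemma}\label{lem-first}
For a solution in $\Omega$, the function $w$ is finite and smooth, $u$ is positive and lower semicontinuous, and \eqref{eq-beta} holds. If $\Omega=\R^m$, then $\theta\kappa>1$. If $\theta\kappa>1$ and $B_h(y)\subset\Omega$, then
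\begin{equation}\label{eq-first}
w(y,h)\lesssim h^{m-\lambda-s\theta},\qquad
\int_{B_h(y)}u^\theta\lesssim h^{m-s\theta},\qquad
\inf_{B_h(y)}u\lesssim h^{-s}.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $z,z'$, the ratio $\rho(x,z)/\rho(x,z')$ is bounded in $x$. As $w\not\equiv+\infty$, it follows that $w$ is finite and smooth. Fatou's lemma shows that $u$ is lower semicontinuous, so $f$ has a positive lower bound on some ball. Above a smaller ball we then have $w\geq c\,\omega(h)$. On a still smaller one, $u\geq c\int_0^1\omega^{\kappa+1}h^{a-1}dh$. This proves \eqref{eq-beta}.

Let $B_h(y)\subset\Omega$ and $A=h^{\lambda-m}w(y,h)$. For $z'\in B_h(y)\times(h,2h)$ we have $\rho(x,z')\leq3\rho(x,z)$, hence $w(z')\gtrsim w(z)$. Keeping only this box in the first equation, and only $B_h(y)$ in the second, gives
\begin{equation}\label{eq-two}
\inf_{B_h(y)}u\gtrsim h^\sigma A^\kappa,\qquad A\gtrsim h^{-m}\int_{B_h(y)}u^\theta .
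\end{equation}
Thus $A\gtrsim h^{\sigma\theta}A^{\theta\kappa}$. For $\theta\kappa>1$ this means $A\lesssim h^{-s\theta}$, and \eqref{eq-first} follows.

Now let $\Omega=\R^m$ and $h\to+\infty$. The case $\theta\kappa=1$ is impossible. If $\theta\kappa<1$, then $A\to+\infty$, and \eqref{eq-two} forces $u\equiv+\infty$.
\end{proof}

We shall often use two tail bounds. They follow by comparing distances:
\begin{equation}\label{eq-tail}
\int_{\rho\geq\ell}\rho^{-\lambda}w^\kappa d\nu\leq2^\lambda\inf_{B_\ell(x)}u,\qquad
\int_{\rho\geq\ell}\rho^{-\lambda}f\,dx\leq2^{\lambda/2}w(y,\ell).
\end{equation}

\subsection{An inequality for pairs of chords}

Fix a unit vector $e\in\R^m$. A \textit{$u$-chord} at level $\tau$ is a component $I$ of the intersection of $\{u>\tau\}$ with a line parallel to $e$. A \textit{$w$-chord} $J$ at level $t$ and height $h$ is defined in the same way from $\{w(\cdot,h)>t\}$. Chords are open intervals. At a finite endpoint we have $u\leq\tau$, respectively $w=t$.

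Let $dI$ denote summation over the components, followed by integration in $d(\tau^\theta)$ and over $e^\perp$. Define $dJ$ likewise, with $d(t^\kappa)$ and an additional integration in $|\mathbb S^{k-1}|h^{a-1}dh$. The layer cake formula reads
\begin{equation}\label{eq-cake}
u^\theta\,dx=\int\mathcal H^1|_I\,dI,\qquad w^\kappa\,d\nu=\int\mathcal H^1|_J\,dJ .
\end{equation}
The distance from $x$ to either end of its chord is lower semicontinuous in $(x,\tau,e)$, and similarly for $z$. So all quantities below are measurable.

For bounded $I$ and $J$, let $c_I$ and $c_J$ be the $e$-coordinates of their midpoints. Put
\[
b(I,J)=\frac{|I|}2\sum_{x\in\partial I}\int_J\rho^{-\lambda},\qquad
b(J,I)=\frac{|J|}2\sum_{z\in\partial J}\int_I\rho^{-\lambda}.
\]
By \eqref{eq-cake} and the equation for $u$,
\begin{equation}\label{eq-end}
\int b(I,J)\,dJ\leq\frac{|I|}2\sum_{x\in\partial I}u(x)\leq|I|\,\tau .
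\end{equation}
In the same way, the integral of $b(J,I)$ over chords $I\subset\Omega$ is at most $|J|\,t$.

\begin{lemma}\label{lem-pair}
There holds
\[
b(I,J)+b(J,I)=\int_I\int_J\Big(2-\lambda\frac{((x-y)\cdot e)^2}{\rho^2}\Big)\rho^{-\lambda}+D(I,J),
\]
where $D(I,J)\geq0$, with equality if and only if $c_I=c_J$.
\end{lemma}

\begin{proof}
Let $\xi=x\cdot e$ and $\eta=y\cdot e$. On $I\times J$ we have $\rho^{-\lambda}=K(\xi-\eta)$, where $K(\zeta)=(\zeta^2+d^2)^{-\lambda/2}$ for some $d>0$. Integration by parts gives
\[
b(I,J)=\iint\big[K+(\xi-c_I)K'\big],\qquad b(J,I)=\iint\big[K-(\eta-c_J)K'\big].
\]
Adding, we obtain the identity with $D=-\Delta\iint K'$ and $\Delta=c_I-c_J$.

Let $\chi$ be the convolution of the indicator functions of the centered intervals of lengths $|I|$ and $|J|$. It is even, compactly supported, and nonincreasing on $(0,+\infty)$. Moreover,
\[
\iint K'=\int_0^{+\infty}K'(\zeta)\big[\chi(\zeta-\Delta)-\chi(\zeta+\Delta)\big]\,d\zeta .
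\]
If $\Delta\neq0$, then $\Delta$ times the bracket is nonnegative and not identically zero. Since $K'<0$ on $(0,+\infty)$, the lemma follows.
\end{proof}

For the transversal directions we use the identity
\begin{equation}\label{eq-vertical}
\frac{\partial}{\partial h}\frac{h^aw^{\kappa+1}}{\kappa+1}
=h^{a-1}\Big(\frac a{\kappa+1}\,w^{\kappa+1}-\lambda w^\kappa\int\frac{h^2}{\rho^2}\,\rho^{-\lambda}f\,dx\Big).
\end{equation}

\subsection{The local energy estimate}

The following is the key step.

\begin{proposition}\label{prop-energy}
Let $\theta\kappa>1$, $\delta>0$ and $B_5\subset\Omega$. Every solution in $\Omega$ satisfies $\int_{B_1}u^{\theta+1}\lesssim1$.
\end{proposition}

\begin{proof}
Write $\mathcal E(r)=\int_{B_r}u^{\theta+1}$. Fix $1\leq r<R\leq2$ and $0<\epsilon<1/2$, and put $\ell=\epsilon(R-r)$. Let $0\leq\phi\leq1$ equal $1$ on $B_r$, vanish outside $B_{(r+R)/2}$, and have Lipschitz constant $2/(R-r)$. We denote by $\Err$ any quantity with
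\[
|\Err|\leq C\epsilon\,\mathcal E(R)+C_\epsilon(R-r)^{-N},
\]
where $C$ and $N$ depend only on the parameters, and $C_\epsilon$ depends also on $\epsilon$.

Consider the measure $d\pi=f(x)w^\kappa(z)\rho^{-\lambda}\,dx\,d\nu$. Its marginals are $fu\,dx$ and $w^{\kappa+1}d\nu$. Put
\[
E=\int\phi(x)\,d\pi=\int\phi\,u^{\theta+1},\qquad H=\int\phi(x)\frac{h^2}{\rho^2}\,d\pi .
\]

\Step{1}{Distant pairs.}
We claim that, for $h\leq1$,
\begin{equation}\label{eq-L1}
\int_{B_4}u^\theta\lesssim1,\qquad
\int_{B_3\times(0,1)}w^\kappa d\nu\lesssim1,\qquad
\int_{B_3}w(y,h)\,dy\lesssim\omega(h).
\end{equation}
The first bound is \eqref{eq-first}. The second integral is at most a multiple of $\inf_{B_1}u$. In the third, the points with $|x-y|<1$ contribute at most $\omega(h)\int_{B_4}u^\theta$. The other points contribute a bounded amount, by \eqref{eq-tail} and \eqref{eq-first}.

From \eqref{eq-first}, \eqref{eq-tail} and \eqref{eq-L1} we get
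\begin{equation}\label{eq-far}
\pi\{\rho\geq\ell,\ x\in B_2\}+\pi\{\rho\geq\ell,\ y\in B_2,\ h<\ell\}\lesssim\ell^{-N}.
\end{equation}
On the set $\{\rho<\ell\}$ we have $h<\ell$ and $|\phi(x)-\phi(y)|\leq2\epsilon\,\mathbf 1_{B_R}(x)$. Hence, for measurable $0\leq\Psi\leq1$,
\begin{equation}\label{eq-switch}
\int_{h<\ell}\phi(y)\Psi\,d\pi=\int\phi(x)\Psi\,d\pi+\Err .
\end{equation}

\Step{2}{Short chords.}
Call a chord \textit{short} if its length is at most $\ell$, and \textit{long} otherwise. Set $\phi_I=\inf_I\phi$ if $I$ is short. Set $\phi_J=\inf_J\phi$ if $J$ is short and $h<\ell$. All other chords receive the weight $0$. Let $\phi_{IJ}=\min\{\phi_I,\phi_J\}$.

A chord $I$ of positive weight lies in $B_2\subset\Omega$. So \eqref{eq-end}, its counterpart for $J$, \eqref{eq-cake} and \eqref{eq-switch} give
\begin{equation}\label{eq-upper}
\begin{aligned}
\iint\phi_{IJ}\big[b(I,J)+b(J,I)\big]\,dI\,dJ
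&\leq\frac\theta{\theta+1}E+\frac\kappa{\kappa+1}\int_{h<\ell}\phi\,w^{\kappa+1}d\nu\\
&=\Big(\frac\theta{\theta+1}+\frac\kappa{\kappa+1}\Big)E+\Err .
\end{aligned}
\end{equation}
Here we used $\int_0^u\tau\,d(\tau^\theta)=\frac\theta{\theta+1}u^{\theta+1}$.

For a lower bound, lift the restriction of $\pi$ to $\{x\in B_2\}$ to the measure
\[
d\widehat\pi=\rho^{-\lambda}\,dx\,d(\tau^\theta)\,d\nu\,d(t^\kappa)
\quad\text{on }\{x\in B_2,\ 0<\tau<u(x),\ 0<t<w(z)\}.
\]
Each point of this set determines a chord $I\ni x$ and a chord $J\ni z$, and $0\leq\phi_{IJ}\leq\phi(x)$. By Lemma \ref{lem-pair}, the left side of \eqref{eq-upper} is at least
\begin{equation}\label{eq-lower}
2E-\lambda\int\phi(x)\frac{((x-y)\cdot e)^2}{\rho^2}\,d\pi-2\int\big(\phi(x)-\phi_{IJ}\big)\,d\widehat\pi .
\end{equation}

\Step{3}{Long chords.}
We show that the average over $e\in\mathbb S^{m-1}$ of the last integral in \eqref{eq-lower} is $\Err$. The set $\{\rho\geq\ell\}$ is handled by \eqref{eq-far}. If $\rho<\ell$ and both chords are short, then $\phi(x)-\phi_{IJ}\leq4\epsilon\,\mathbf 1_{B_R}(x)$. After replacing $\phi(x)$ by $\phi(y)$ as in Step 1, it remains to bound the averages of
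\begin{equation}\label{eq-long}
\int\phi\,u\int_0^{u}\mathbf 1_{I\text{ long}}\,d(\tau^\theta)\,dx
\quad\text{and}\quad
\int_{h<\ell}\phi\,w\int_0^{w}\mathbf 1_{J\text{ long}}\,d(t^\kappa)\,d\nu .
\end{equation}

If $I$ is long, then $\{u>\tau\}$ contains the segment of length $\ell/2$ issuing from $x$ in one of the directions $\pm e$. In polar coordinates, the proportion of such $e$ is at most
\[
2\,\frac{|\{u>\tau\}\cap B_{\ell/2}(x)|}{|B_{\ell/2}|}\lesssim\ell^{-m}\tau^{-\theta},
\]
by \eqref{eq-L1}. In the same way, $J$ is long for a proportion $\lesssim\ell^{-m}\omega(h)/t$ of the directions. Both proportions are $\lesssim\epsilon$ above the thresholds
\[
\tau_0=(\epsilon\ell^m)^{-1/\theta},\qquad t_0(h)=\omega(h)/(\epsilon\ell^m).
\]
For the levels below the thresholds we use
\[
u\min\{u,\tau_0\}^\theta\leq\epsilon u^{\theta+1}+C_\epsilon\tau_0^{\theta+1},\qquad
w\min\{w,t_0\}^\kappa\leq\epsilon w^{\kappa+1}+C_\epsilon t_0^{\kappa+1}.
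\]
By \eqref{eq-omega}, we have $\int_{B_2\times(0,\ell)}t_0^{\kappa+1}d\nu\leq C_\epsilon\ell^{-N}$. Together with \eqref{eq-switch}, this shows that both averages in \eqref{eq-long} are $\Err$.

\Step{4}{Conclusion.}
The average of $((x-y)\cdot e)^2$ is $(\rho^2-h^2)/m$. Hence \eqref{eq-upper}, \eqref{eq-lower} and Step 3 yield
\[
\Big(\frac m{\theta+1}+\frac m{\kappa+1}\Big)E\leq\lambda(E-H)+\Err .
\]
Next, multiply \eqref{eq-vertical} by $\phi(y)$ and integrate over $\{0<h<\ell\}$. The boundary term at $h=0$ has the favorable sign. The one at $h=\ell$ is $\Err$ by \eqref{eq-first}. Using \eqref{eq-switch} on both sides, we find
\[
\frac a{\kappa+1}\,E\leq\lambda H+\Err .
\]
By \eqref{eq-delta}, the sum of the last two inequalities is $\delta E\leq\Err$. Fixing $\epsilon$ small, we arrive at
\[
\mathcal E(r)\leq\tfrac12\mathcal E(R)+C(R-r)^{-N}\qquad\text{for }1\leq r<R\leq2 .
\]
Iterate this along $r_j=2-\vartheta^j$, where $\vartheta<1$ and $2\vartheta^N>1$. Since $\mathcal E(2)<+\infty$, we obtain $\mathcal E(1)\lesssim1$.
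\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm-main}]
Lemma \ref{lem-first} gives \eqref{eq-beta} and $\theta\kappa>1$. If $\delta>0$, then Proposition \ref{prop-energy}, applied to $L^su(L\,\cdot)$, gives
\[
\int_{B_L}u^{\theta+1}\lesssim L^{m-s(\theta+1)}\to0\quad\text{as }L\to+\infty .
\]
This contradicts $u>0$.
\end{proof}

\subsection{From energy to pointwise bounds}

\begin{lemma}\label{lem-small}
Let $\theta\kappa>1$ and $\delta\geq0$. There is $\epsilon_0>0$ such that, if $B_3\subset\Omega$ and $\|u\|_{L^{\theta+1}(B_3)}\leq\epsilon_0$, then $u\lesssim1$ on $B_1$.
\end{lemma}

\begin{proof}
Let $Q=B_{1/2}\times(0,1)$. On $Q$ we have $w\lesssim\K(f\mathbf 1_{B_1})+w(0,1)$. Also $\K^*\mathbf 1_Q\lesssim1$ by \eqref{eq-omega}, and $w(0,1)^\kappa\lesssim\inf_{B_1}u$ by \eqref{eq-two}. Estimating the contribution of the complement of $Q$ as in \eqref{eq-tail}, we obtain
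\[
u\lesssim\K^*\big[\mathbf 1_Q\,(\K(f\mathbf 1_{B_1}))^\kappa\big]+\inf_{B_1}u\qquad\text{on }B_{1/4}.
\]
In the first term $\rho$ is bounded, so $\rho^{-\lambda}\lesssim\rho^{-\lambda-\delta}$. Inequality \eqref{eq-HLS} holds with $\lambda+\delta$ in place of $\lambda$. Indeed, this substitution makes $\delta$ vanish, keeps $a$, and changes $\sigma$ to $m(\theta\kappa-1)/(\theta+1)>0$. Applying \eqref{eq-HLS} to $\K$ and to $\K^*$ gives, for $\eta\leq1/4$,
\[
\|u\|_{L^{\theta+1}(B_\eta)}\lesssim\|u\|_{L^{\theta+1}(B_1)}^{\theta\kappa}+\eta^{m/(\theta+1)}\|u\|_{L^{\theta+1}(B_1)} .
\]
Set $\Phi(x,R)=R^{s-m/(\theta+1)}\|u\|_{L^{\theta+1}(B_R(x))}$. After translation and dilation, the last estimate becomes
\[
\Phi(x,\eta R)\leq\big(C_\eta\Phi(x,R)^{\theta\kappa-1}+C\eta^s\big)\Phi(x,R)
\qquad\text{for }x\in B_2,\ R\leq1 .
\]
Fix a small $\gamma\in(0,s)$. Choose first $\eta$, and then $\epsilon_0$, so that the bracket is at most $\eta^{s-\gamma}$ when $\Phi\leq\epsilon_0$. Iteration gives $\Phi(x,R)\lesssim R^{s-\gamma}$, and therefore $\int_{B_R(x)}u^\theta\lesssim R^{m-\gamma\theta}$.

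A dyadic decomposition now shows that $w\lesssim h^{-\gamma\theta}\omega(h)$ on $B_2\times(0,1)$. By \eqref{eq-tail} and \eqref{eq-first}, it follows that on $B_1$
\[
u\lesssim1+\int_0^1\omega^{\kappa+1}h^{a-1-\gamma\theta\kappa}\,dh .
\]
This is finite by \eqref{eq-omega} if $\gamma$ is small.
\end{proof}

Write $T[\varphi]=\K^*(\K\varphi^\theta)^\kappa$. Fix an irrational $\gamma\in(0,1)$ satisfying \eqref{eq-omega}. The next lemma is proved in the appendix.

\begin{lemma}\label{lem-holder}
Assume \eqref{eq-beta}, and let $\varphi\geq0$ be such that $T[\varphi]\not\equiv+\infty$. If $\varphi$ is bounded on an open set, then $T[\varphi]$ is locally $C^\gamma$ there. If $\varphi$ is positive and locally $C^{j\gamma}$ there, where $j\geq1$, then $T[\varphi]$ is locally $C^{(j+1)\gamma}$. If $\delta\leq0$ and $\varphi\leq2\cdot\mathbf 1_{B_1}$, then $\|T[\varphi]\|_{C^\gamma(\overline B_1)}\lesssim1$.
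\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-local}(1) and (2)]
If $\delta\geq0$, then $s\geq m/(\theta+1)$, so $\Phi(x,R)\to0$ as $R\to0$ for every $x\in\Omega$. A dilation and Lemma \ref{lem-small} show that $u$ is locally bounded. By Lemma \ref{lem-holder} it is smooth.

Let $\delta>0$. By translation and dilation, it suffices to bound $u(0)$ when $B_5\subset\Omega$. Proposition \ref{prop-energy} gives $\Phi(0,R)\lesssim R^{s-m/(\theta+1)}$ for $R\leq1$, and the exponent is positive. So Lemma \ref{lem-small} applies at a scale depending only on the parameters.
\end{proof}

\section{Existence of solutions for $\delta\leq0$}\label{sec-existence}

Assume \eqref{eq-beta} and $\delta\leq0$. Then $\theta\kappa>1$ by \eqref{eq-delta}. We show that the problem in a ball has no solution, and deduce that approximate solutions spread out over the whole space. This scheme is used for polyharmonic systems in \cite{LGZ}. Note that $T$ preserves the class of radially nonincreasing functions, and that
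\[
T[c\,\varphi(\cdot/L)]=c^{\theta\kappa}L^\sigma\,T[\varphi](\cdot/L).
\]

\Step{1}{The singular solution.}
From $\delta\leq0$ we get $s\leq m/(\theta+1)<\lambda$ and $s\theta<m$. We also have $s\theta>\sigma/\kappa>m-\lambda$. Hence $W=\K(|x|^{-s\theta})$ is finite and homogeneous, with
\[
W(z)\lesssim|z|^{m-\lambda-s\theta}\,\omega(h/|z|).
\]
By \eqref{eq-omega}, the integral of $W^\kappa d\nu$ over $\{R<|z|<2R\}$ is a finite multiple of $R^{\lambda-s}$.

Fix $|x|=1$. In $\K^*W^\kappa(x)$, small dyadic shells contribute $O(R^{\lambda-s})$ and large ones contribute $O(R^{-s})$. A neighborhood of $(x,0)$ contributes a finite amount, again by \eqref{eq-omega}. So $T[|x|^{-s}]$ is a finite positive multiple of $|x|^{-s}$, and some $c|x|^{-s}$ is a fixed point of $T$. It lies in $L^{\theta+1}_\loc$ when $\delta<0$. This proves Theorem \ref{thm-local}(3).

\Step{2}{No positive, continuous, radially nonincreasing $u$ satisfies $u=T[u\mathbf 1_{B_1}]$.}
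Suppose that there is one, and let $u_1>0$ be its value on $\partial B_1$. Take $f=u^\theta\mathbf 1_{B_1}$, and form the $u$-chords from the sets $\{u>\tau\}\cap B_1$. All chords are bounded, with $c_I=c_J=0$, so $D=0$. At the ends of $I$ we have $u=\max\{\tau,u_1\}$.

Let $E$ and $H$ be the integrals of $1$ and $h^2/\rho^2$ against $\pi$. They are finite. Integrating Lemma \ref{lem-pair} over all chords and averaging in $e$ gives
\[
\Big(\frac\theta{\theta+1}+\frac\kappa{\kappa+1}\Big)E+\frac{|B_1|}{\theta+1}u_1^{\theta+1}=2E-\frac\lambda m(E-H).
\]
Since $\int w^{\kappa+1}d\nu=E<+\infty$, for almost every $y$ the function $h^aw^{\kappa+1}$ tends to $0$ along sequences $h\to0$ and $h\to+\infty$. So \eqref{eq-vertical} gives
\begin{equation}\label{eq-H}
\frac a{\kappa+1}E=\lambda H .
\end{equation}
Therefore $\delta E=m|B_1|u_1^{\theta+1}/(\theta+1)>0$, a contradiction.

\Step{3}{Approximate solutions.}
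Let $X\subset C(\overline B_1)$ be the closed convex set of radially nonincreasing functions with values in $[0,1]$. For $0<\epsilon<1$, put $T_\epsilon u=T[(u+\epsilon)\mathbf 1_{B_1}]$. By Lemma \ref{lem-holder} and dominated convergence, $u\mapsto T_\epsilon u/T_\epsilon u(0)$ is a continuous compact map of $X$ into itself. Schauder's theorem gives $u_\epsilon\in X$ and $L_\epsilon>0$ with
\[
u_\epsilon=L_\epsilon^\sigma\,T_\epsilon u_\epsilon,\qquad u_\epsilon(0)=1 .
\]
Suppose that $L_\epsilon$ stays bounded along a sequence $\epsilon\to0$. By Lemma \ref{lem-holder}, a subsequence of $u_\epsilon$ converges uniformly to a solution of $u=L^\sigma T[u\mathbf 1_{B_1}]$ with $u(0)=1$. A multiple of $u$ then contradicts Step 2. Hence $L_\epsilon\to+\infty$.

\Step{4}{The limit.}
The function $U_\epsilon=u_\epsilon(\cdot/L_\epsilon)$ satisfies
\[
U_\epsilon=T\big[(U_\epsilon+\epsilon)\mathbf 1_{B_{L_\epsilon}}\big]\quad\text{in }B_{L_\epsilon}.
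\]
Let $A$ be the value of $U_\epsilon+\epsilon$ on $\partial B_R$, where $R\leq L_\epsilon$. By monotonicity, $A\gtrsim R^\sigma A^{\theta\kappa}$. Thus
\[
U_\epsilon+\epsilon\leq\Gamma:=\min\{2,C|x|^{-s}\}\quad\text{in }B_{L_\epsilon}.
\]
By Step 1 and Lemma \ref{lem-holder}, $T[\Gamma]$ is finite everywhere. Helly's theorem gives a subsequence converging pointwise to some $U$, and dominated convergence gives $U=T[U]$ and $U(0)=1$. This function is bounded, and it is continuous by Lemma \ref{lem-holder}. It is strictly radially decreasing, because the kernel is. The proof of Theorem \ref{thm-main} is complete.

\section{Discussions}\label{sec-discussion}

\subsection{Two systems on the upper half space}

The Poisson kernel corresponds to $k=1$, $\lambda=n$ and $\beta=-1$. Here \eqref{eq-beta} always holds. So the equation $f^{1/\theta}=P^*(Pf)^\kappa$ of \cite{HWY1} has a positive solution in $L^{1+1/\theta}_\loc$ if and only if
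\[
\frac{n-1}{\theta+1}+\frac n{\kappa+1}\leq n-1 .
\]
The kernel of \cite{DZ} corresponds to $k=1$ and $\beta=0$, and the condition becomes
\[
\frac{n-1}{\theta+1}+\frac n{\kappa+1}\leq\lambda<n-1+\frac1{\kappa+1}.
\]

\subsection{Symmetry of critical solutions}

The equality case of Lemma \ref{lem-pair} gives symmetry without moving planes, for all kernels and for sublinear exponents too. For the Poisson kernel the result is in \cite{HWY1}.

\begin{theorem}\label{thm-symmetry}
Let $\delta=0$. If a positive solution has $u\in L^{\theta+1}(\R^m)$, then $u$ is radially symmetric and strictly decreasing about some point.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-local}, $u$ is smooth. The measure $\pi$ is finite, so almost every chord is bounded. Integrate Lemma \ref{lem-pair} over all chords, average in $e$, and use \eqref{eq-end} and \eqref{eq-H}. We obtain
\[
\delta E+\frac m{|\mathbb S^{m-1}|}\int_{\mathbb S^{m-1}}\iint D(I,J)\,dI\,dJ\,de\leq0 .
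\]
Hence, for almost every $e$, we have $c_I=c_J$ for almost every pair. By Fubini's theorem, almost all midpoints equal one number $c(e)$. So $u$ is symmetric about the hyperplane $\{x\cdot e=c(e)\}$ and nonincreasing away from it. Consequently $w(\cdot,1)$ is strictly decreasing away from that hyperplane.

Since $\lambda(\theta+1)>m$, the function $w(\cdot,1)$ is a convolution of functions in dual Lebesgue spaces. It therefore tends to $0$ at infinity and has a maximum point $x_0$. Then $c(e)=x_0\cdot e$ for almost every $e$. By continuity, $u$ is radial and nonincreasing about $x_0$, and the equation makes the monotonicity strict.
\end{proof}

\subsection{The sharp constant on the ball}

Let $n\geq3$, $p>1$ and $q=np/(n-1)$. Denote by $c_+$ the norm of the Poisson integral from $L^p(\R^{n-1})$ to $L^q(\R^n_+)$. Up to normalization, this is a sharp constant in \eqref{eq-HLS}. Denote by $c_B$ the corresponding norm for the unit ball of $\R^n$.

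Hang, Wang and Yan \cite{HWY2} showed that $c_B$ is attained by constants when $p\geq2(n-1)/(n-2)$. In \cite[Remark 3.1]{HWY2} they observed that constants are not local maximizers for smaller $p$, and asked for the value of $c_B$ in that range. We identify it with the half space constant, using a variant of their Kazdan--Warner identity.

\begin{theorem}\label{thm-ball}
If $1<p<2(n-1)/(n-2)$, then $c_B=c_+$, and $c_B$ is not attained.
\end{theorem}

\begin{proof}
In this proof $\xi$ ranges over the sphere, $z$ ranges over the ball, and $P$ is the Poisson integral of the ball. By spherical rearrangement \cite{BT}, it suffices to consider $f\geq0$ which are nondecreasing functions of $\xi_n$.

Suppose that such an $f$ is a maximizer with $\|f\|_p=1$, and put $G=(Pf)^q/\|Pf\|_q^q$. Let $M_\tau$ be the one-parameter group of M\"obius maps of the ball with $\log|M_\tau'(z)|=\tau z_n+O(\tau^2)$. The transformation $f\mapsto f_\tau=|M_\tau'|^{(n-2)/2}f\circ M_\tau$ commutes with $P$. Changing variables,
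\[
\int f_\tau^p=\int f^p\,|M_{-\tau}'|^{\,n-1-p(n-2)/2},\qquad
\int(Pf_\tau)^q=\int(Pf)^q\,|M_{-\tau}'|^{\,n-q(n-2)/2}.
\]
The quotient $\|Pf_\tau\|_q/\|f_\tau\|_p$ is stationary at $\tau=0$. As $n/q=(n-1)/p\neq(n-2)/2$, this gives $\int\xi_nf^p=\int z_nG$. The variation $(1+\tau\xi_n)f$ gives $\int\xi_nf^p=\int G\,P(\xi_nf)/Pf$. Hence
\[
\int G\,\frac{P(\xi_nf)-z_nPf}{Pf}\,dz=0 .
\]
Since $P\xi_n=z_n$, the numerator is the covariance of $\xi_n$ and $f$ under harmonic measure. It is positive unless $f$ is constant, and constants are not maximizers. So $c_B$ is not attained.

Take a maximizing sequence of monotone functions with $\|f_j\|_p=1$. By Helly's theorem, a subsequence converges almost everywhere to some $f$, and $Pf_j\to Pf$ pointwise. The Brezis--Lieb lemma gives
\[
1\leq\|f\|_p^q+(1-\|f\|_p^p)^{q/p},
\]
so $\|f\|_p$ is $0$ or $1$. The value $1$ would make $f$ a maximizer. Thus $f=0$. By monotonicity and dominated convergence, $f_j\to0$ in $L^p$ outside every neighborhood of the north pole, and $Pf_j\to0$ in $L^q$ outside such neighborhoods.

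Transfer $f_j$ to the half space by a M\"obius map whose conformal factor is $1$ at the pole. Near the pole both norms change by a factor arbitrarily close to $1$, so $c_B\leq c_+$. Transferring back a concentrating family of dilates of a test function gives $c_B\geq c_+$.
\end{proof}

\subsection{What is not proved here}\label{subsec-open}

Theorem \ref{thm-main} settles the classification problem when $\delta>0$. For $\delta=0$, we have not shown that every positive solution has finite energy, nor that the radial profile in Theorem \ref{thm-symmetry} is unique up to dilation. For results of this kind on the classical system \eqref{eq-classical}, see \cite{GHPY} when $\lambda=n-2$ and \cite{Lu} when $\lambda\leq n-2$.

\appendix
\section{Proof of Lemma \ref{lem-holder}}

The first two statements are local, and constants in their proof may depend on $\varphi$. Let $f=\varphi^\theta$ and $w=\K f$. Let $b=j\gamma$ with $j\geq0$, where for $b=0$ we read $C^b$ as $L^\infty$. Suppose that $f$ is $C^b$ on a ball.

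Since $|\nabla^i\rho^{-\lambda}|\leq C_i\rho^{-\lambda-i}$, sources at a positive distance from a ball produce potentials which are smooth on it, uniformly in $h$. Splitting $f$ with a cutoff therefore gives, on a smaller ball,
\[
\|w(\cdot,h)\|_{C^b}\leq C\omega(h)\qquad\text{for }h\leq1 .
\]
If $b>0$, then $f$ is positive, so $w\geq c\,\omega(h)$ there. In either case, $\|w(\cdot,h)^\kappa\|_{C^b}\leq C\omega(h)^\kappa$.

On bounded sets, the kernel $(|x|^2+h^2)^{-\lambda/2}$ has $L^1$ norm $O(\omega)$, and its gradient has $L^1$ norm $O(\omega/h)$. By interpolation, convolution with it maps compactly supported $C^b$ functions to $C^{b+\gamma}_\loc$ with norm $O(\omega h^{-\gamma})$. Now split $w^\kappa\mathbf 1_{h<1}$ with a cutoff in $y$. The local part contributes to the $C^{b+\gamma}$ norm of $T[\varphi]$ at most
\[
C\int_0^1\omega^{\kappa+1}h^{a-1-\gamma}\,dh<+\infty .
\]
The remaining sources, including those with $h\geq1$, contribute a smooth function.

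Finally, let $\varphi\leq2\cdot\mathbf 1_{B_1}$ and $\delta\leq0$. Then $w\lesssim\omega(h)$ for $h\leq1$, and $w\lesssim|z|^{-\lambda}$ when $|y|\geq2$ or $h\geq1$. By \eqref{eq-delta} we have $\lambda(\kappa+1)>m+a$, so the distant sources contribute a uniformly bounded amount. The argument above with $b=0$ then gives a bound depending only on the parameters. \qed

\end{document}
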